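\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hv}{hv}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Tor}{Tor}
\def\vP{\vec{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\bu{\mathbf{u}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\hW{\widehat{W}}
\newcommand{\lt}[1]{\langle #1\rangle}

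\title{Small models for spaces of directed paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known general cell models for spaces of directed paths on pre-cubical sets have exponential size, even in cases where these spaces are contractible. We show that, in each fixed dimension, the number of dihomotopy classes is the only unavoidable source of this growth. Every component of a directed path space of a finite pre-cubical set is homotopy equivalent to a CW-complex with at most $2^ds^{3d+1}$ cells of dimension $d$, where $s$ counts the cubes and the factors of the corresponding dihomotopy class. A simplicial complex with the same homotopy $d$-type can be constructed in time $s^{O(d+1)}$. This gives output-polynomial algorithms for the homotopy types of execution spaces in any fixed range of dimensions. We also bound the Betti numbers with the optimal exponent. For an arbitrary compact metrizable pospace, we express the cohomology of directed path spaces through factorizations of classes.
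\end{abstract}

\maketitle

\section{Introduction}

The executions of a Higher Dimensional Automaton \cite{Pr} form a space of directed paths on a pre-cubical set. Determining the homotopy type of such a space is a central problem of directed algebraic topology. Raussen \cite{R} gave prodsimplicial models for cubes with rectangular holes. Ziemia\'nski \cite{Z1} gave a model glued from products of permutohedra, and this was later extended to all pre-cubical sets \cite{Z2,PZ}.

These models are finite but very large. The permutohedral one has a vertex for every edge path, so $\binom{2m}{m}$ vertices for an $m\times m$ grid without holes. Smaller descriptions are available for special families \cite{RZ,MR}, and for subcomplexes of a cube the model can be reduced by discrete Morse theory \cite{Z3}. To our knowledge, no general polynomial algorithm was known, even for the homology of connected path spaces. In this paper we show that everything beyond the enumeration of dihomotopy classes can be done, in any fixed range of dimensions, in polynomial time.

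A \emph{pre-cubical set}, or \emph{$\square$-set}, $K$ consists of sets $K[n]$ of $n$-cubes and face maps $d^0_i,d^1_i:K[n]\to K[n-1]$, $1\leq i\leq n$, with $d^\varepsilon_id^\eta_j=d^\eta_{j-1}d^\varepsilon_i$ for $i<j$. Unless stated otherwise $K$ is finite, and $\#K$ is the number of its cubes of all dimensions. Directed loops and self-linked cubes are allowed. For vertices $v,w$, let $\vP(K)_v^w$ be the space of directed paths from $v$ to $w$ in the geometric realization $|K|$, that is, of finite concatenations of coordinatewise non-decreasing paths in cubes.

Each square $c$ has two \emph{boundary paths}, $(d^0_2c,d^1_1c)$ and $(d^0_1c,d^1_2c)$. The \emph{fundamental category} $\Pi(K)$ is the category of directed edge paths modulo the congruence that identifies the two boundary paths of every square. Its morphisms are called \emph{(dihomotopy) classes}, and we compose them from left to right. Every class $\alpha$ has a length $|\alpha|$. Every cube $c$ has a class $[c]$, represented by any edge path in $c$ from its initial to its final vertex. The classes from $v$ to $w$ correspond to the components of $\vP(K)_v^w$, and we write $\vP_\alpha$ for the component of $\alpha$.

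\begin{df}
A class $\beta$ is a \emph{factor} of $\alpha$ if $\alpha=\gamma\beta\delta$ for some classes $\gamma,\delta$. It is a \emph{prefix} if $\gamma$ can be taken to be an identity, and a \emph{suffix} if $\delta$ can. Let $N(\alpha)$ be the number of factors of $\alpha$, and put
\[
s(\alpha)=\#K+N(\alpha).
\]
\end{df}

Notice that $|\alpha|<N(\alpha)$. If all the spaces $\vP(K)_v^w$ are connected or empty, then $N(\alpha)\leq(\#K)^2$. This holds, for instance, for every subcomplex of a rectangular grid that contains the $2$-skeleton of the grid.

\begin{thm}\label{t:CW}
Let $K$ be a finite $\square$-set and $\alpha$ a class. Then $\vP_\alpha$ is homotopy equivalent to a finite CW-complex that has, for every $d\geq0$, at most $2^d s(\alpha)^{3d+1}$ cells of dimension $d$.
\end{thm}

A bound on the number of cells does not by itself give an algorithm, since attaching maps may be exponentially long. Our main result controls these as well. Recall that a map of connected spaces is \emph{$(d+1)$-connected} if it is bijective on $\pi_i$ for $i\leq d$ and surjective on $\pi_{d+1}$.

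\begin{thm}\label{t:Alg}
There is an algorithm with the following property. Given a finite $\square$-set $K$, an edge path of class $\alpha$ and an integer $d\geq0$, it constructs, in time $s(\alpha)^{O(d+1)}$, a finite simplicial complex that admits a $(d+1)$-connected map to $\vP_\alpha$.

Given $K$, $d$ and $n$, such complexes can be constructed for all classes of length at most $n$ in time $(\#K+n+N_n)^{O(d+1)}$, where $N_n$ is the number of these classes.
\end{thm}

The implied constants are absolute, and the fundamental category is not part of the input. In the second statement any correct output has $N_n$ entries. For fixed $d$, the running time is therefore polynomial in the size of the input (with $n$ in unary) and of the smallest possible output.

\begin{cor}\label{c:Inv}
For every fixed $d$, the following can be computed in time polynomial in $s(\alpha)$:
\begin{itemize}
\item a presentation of $\pi_1(\vP_\alpha)$;
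\item the integral homology and cohomology of $\vP_\alpha$, with cup products, in degrees at most $d$;
\item the group $\pi_d(\vP_\alpha)$, if $\vP_\alpha$ is simply connected.
\end{itemize}
If all the spaces $\vP(K)_v^w$ are connected or empty, the time is polynomial in $\#K$.
\end{cor}

The number $N(\alpha)$ can be exponential in $\#K$. It cannot be dropped from these bounds, even when $\vP_\alpha$ is the whole space $\vP(K)_v^w$, and the exponents must grow linearly with $d$ (Section \ref{s:Examples}). For Betti numbers we find the exact exponent. Let $r_d(\alpha)$ be the number of tuples $(\beta_0,c_1,\beta_1,\dots,c_j,\beta_j)$, $j\geq0$, of classes $\beta_i$ and cubes $c_i$ such that
\[
\beta_0[c_1]\beta_1\cdots[c_j]\beta_j=\alpha,\qquad \dim c_i\geq2,\qquad \sum_i(\dim c_i-1)=d.
\]

\begin{thm}\label{t:Betti}
For every field $\F$ we have $\dim H_d(\vP_\alpha;\F)\leq r_d(\alpha)$. If all the spaces $\vP(K)_v^w$ are connected or empty, their $d$-th Betti numbers are at most $(\#K)^d$, and the exponent $d$ cannot be lowered.
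\end{thm}

Factorizations into a bounded number of pieces control path spaces also in the absence of any cell structure. Let $X$ be a compact metrizable \emph{pospace}, i.e., a space with a closed partial order, and let the directed paths be the non-decreasing ones. The connected components of the spaces $\vP(X)_v^w$ are the morphisms of a compact topological category $\Pi(X)$ (Section \ref{s:Pospaces}). Let $\Fact_k(\alpha)\subseteq\Pi(X)^{k+1}$ be the space of factorizations $\alpha=\beta_0\cdots\beta_k$ in which no $\beta_i$ is an identity.

\begin{thm}\label{t:Pospace}
For every compact metrizable pospace $X$ and every morphism $\alpha$ of $\Pi(X)$, there are isomorphisms
\[
\check H^d(\vP_\alpha;\Z)\cong H^{d+k}_c(\Fact_k(\alpha);\Z)\qquad\text{for all } k\geq d.
\]
\end{thm}

Here $\check H$ is \v Cech cohomology and $H_c$ is sheaf cohomology with compact supports. Suppose that $\vP(X)_x^y$ is non-empty and connected for all $x\leq y$. Then $\Fact_k(\alpha)$ is simply the subset $\{v<x_1<\dots<x_k<w\}$ of $X^k$. If, moreover, $X$ and its order are semialgebraic, it follows that $\check H^d(\vP(X)_v^w;\Z)$ is finitely generated.

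To prove \ref{t:CW} and \ref{t:Alg} we first enlarge the model of \cite{Z1}, without changing its homotopy type, so that any segment of a path can be abbreviated to a single letter. We then show that words of bounded length form a highly connected subcomplex. Both steps have precedents in rewriting theory. The first consists of Tietze transformations, as used for coherent presentations in \cite{GGM}. The second is a collapsing scheme in the sense of Brown \cite{Br}.

The closest earlier results concern directed $2$-complexes, whose path spaces are classifying spaces of diagram groups. Farley \cite{Fa} and Guba and Sapir \cite{GS} proved that these groups are of type $F_\infty$ when a finite complex has finitely many classes. Guba and Sapir also found minimal models for complete directed $2$-complexes. They treat other complexes by a completion that retains the original group as a retract. Our completion preserves the homotopy type, applies in all dimensions and has polynomial size. Theorem \ref{t:Pospace} is a directed counterpart of Beilinson's description of truncated group rings \cite[Proposition 3.4]{DG}.

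\section{Word complexes}

This Section introduces a class of cell complexes that contains the model of \cite{Z1} and leaves room for new cells. If $\alpha$ is an identity, then $\vP_\alpha$ is a point, so until the end of Section \ref{s:Alg} we assume $|\alpha|>0$. Faces of polytopes are always non-empty.

\begin{df}
An \emph{alphabet} $\cA$ is a set of \emph{letters} $x$, each with a class $[x]$ of positive length and a convex polytope $P_x$. Each class has finitely many letters. A \emph{word} is a sequence $\bx=x_1\cdots x_l$ of letters with composable classes. We put
\[
[\bx]=[x_1]\cdots[x_l],\qquad P_\bx=P_{x_1}\times\dots\times P_{x_l},\qquad \dim\bx=\dim P_\bx.
\]
As part of the structure, every face $F$ of $P_x$ is labelled by a word $x|F$ of class $[x]$ and an affine isomorphism $j_F:P_{x|F}\to F$. The face $P_x$ is labelled by $x$ and the identity. Taking products, we obtain labels $\bx|F$ and $j_F$ for all faces of $P_\bx$. We require that
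\[
(x|F)|G'=x|G\quad\text{and}\quad j_G=j_Fj_{G'}\qquad\text{whenever } G=j_F(G').
\]
The \emph{word complex} $W(\cA)_\alpha$ is obtained by gluing the polytopes $P_\bx$ with $[\bx]=\alpha$ along the maps $j_F$. It is a finite CW-complex with one cell for each word of class $\alpha$.
\end{df}

The cubes of positive dimension form an alphabet. For $c\in K[n]$, let $P_c$ be the $(n-1)$-dimensional permutohedron, the convex hull of the permutations of $(1,\dots,n)$. Its faces correspond to ordered partitions $(A_1,\dots,A_l)$ of $\{1,\dots,n\}$, and each face is a translate of the product of the permutohedra of the sets $A_i$. We label it by $c_1\cdots c_l$, where $c_i$ is the face of $c$ on which the coordinates in $A_j$ equal $1$ for $j<i$ and $0$ for $j>i$. The words of this alphabet are the \emph{cube chains} of \cite{Z1}. Denote its word complex by $W_\alpha$. For a cube $c$, the symbol $\dim c$ always means its dimension in $K$.

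\begin{thm}[{\cite{Z1}, \cite[Theorem 7.6]{Z2}, \cite[Proposition 6.5]{PZ}}]\label{t:Z}
For every finite $\square$-set $K$ and every class $\alpha$, the spaces $\vP_\alpha$ and $W_\alpha$ are homotopy equivalent.
\end{thm}

The cited papers state this as a natural equivalence between $\vP(K)_v^w$ and the nerve of the category of cube chains. The morphisms $\by\to\bx$ of that category are the faces $F$ of $P_\bx$ with $\bx|F=\by$. Its nerve is thus the barycentric subdivision of $\coprod_{\alpha:v\to w}W_\alpha$.

We need the following form of the basic lemma of \cite{Br} and \cite{Fo}.

\begin{df}
Let $V$ be a subcomplex of a word complex $W$. A \emph{pairing} of $(W,V)$ is a partition of the words outside $V$ into singletons, called \emph{critical words}, and pairs $\{\by,\by|F\}$, where $F$ is a chosen facet of $P_\by$. We call $\by$ the \emph{upper word} of the pair. The parts carry \emph{ranks} in a totally ordered set, subject to the following condition.
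\begin{itemize}
\item[($*$)] Let $\by$ be a critical or an upper word, and let $G$ be a proper face of $P_\by$ other than the chosen facet. Then $\by|G$ lies in $V$ or in a part of smaller rank.
\end{itemize}
\end{df}

\begin{lem}\label{l:Morse}
If $(W,V)$ has a pairing, then $W$ is homotopy equivalent to a CW-complex obtained from $V$ by attaching one $d$-cell for each critical word of dimension $d$, for all $d$. If all critical words have dimension greater than $m$, the pair $(W,V)$ is $m$-connected.
\end{lem}
\begin{proof}
Add the parts to $V$ one at a time, in order of rank. By ($*$), each stage is a subcomplex. A critical word attaches one cell. A pair attaches $P_\by$ along the complement of the interior of $F$ in $\partial P_\by$. This complement is a strong deformation retract of $P_\by$, so such a step is a homotopy equivalence. The second claim follows at once, and the first follows by cellular approximation of the attaching maps.
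\end{proof}

\section{The completed alphabet}

In this Section we add three kinds of letters to the alphabet of cubes and show that the homotopy type does not change. A \emph{cut} of a class $\beta$ is a pair $(\gamma,\delta)$ of classes of positive length with $\gamma\delta=\beta$. The first two kinds of letters are the following.
\begin{itemize}
\item A \emph{point} $\lt\beta$ for every class $\beta$ of positive length. It has class $\beta$, and its polytope is a point. A class of length $1$ consists of a single edge; in this case $\lt\beta$ denotes that edge and is not a new letter.
\item A \emph{bridge} $\lt{\gamma,\delta}$ for every cut $(\gamma,\delta)$ of a class $\beta$. It has class $\beta$, and its polytope is a segment with ends labelled $\lt\gamma\lt\delta$ and $\lt\beta$.
\end{itemize}

The bridges create new loops, which we have to fill. For $|\beta|\geq2$ define a graph $\Gamma_\beta$, made of words of class $\beta$, as follows. It has a vertex $\lt\gamma\lt\delta$ for every cut of $\beta$. If $|\beta|=2$, its edges are the squares of class $\beta$. If $|\beta|\geq3$, then for every factorization $\beta=\gamma\delta\eta$ into classes of positive length it has a further vertex $\lt\gamma\lt\delta\lt\eta$ and the two edges $\lt{\gamma,\delta}\lt\eta$ and $\lt\gamma\lt{\delta,\eta}$.

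\begin{lem}\label{l:Gamma}
The graph $\Gamma_\beta$ is connected.
\end{lem}
\begin{proof}
For $|\beta|=2$ this is the definition of a class. Let $n=|\beta|\geq3$. An edge path $e_1\cdots e_n$ of class $\beta$ determines a cut at each position $1\leq i<n$. The cuts at positions $i<j$ are both adjacent to the vertex obtained by cutting at $i$ and $j$. So every edge path determines one component of $\Gamma_\beta$, and every component arises in this way.

Suppose that two edge paths differ by exchanging the boundary paths of a square in the edges $e_i,e_{i+1}$. They have the same cut at every position $j\neq i$, and such a position exists because $n\geq3$. Hence all edge paths of class $\beta$ determine the same component.
\end{proof}

For each $\beta$ with $|\beta|\geq2$ choose a \emph{base cut} $(\gamma_0,\delta_0)$. For every other cut $(\gamma,\delta)$ of $\beta$ choose a shortest path in $\Gamma_\beta$ from $\lt\gamma\lt\delta$ to $\lt{\gamma_0}\lt{\delta_0}$. The bridges $\lt{\gamma_0,\delta_0}$ and $\lt{\gamma,\delta}$ close this path to a cycle. This gives the third kind of letters.
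\begin{itemize}
\item A \emph{polygon} for every cut of $\beta$ other than the base cut. It has class $\beta$, and its polytope is a convex polygon whose boundary is labelled by this cycle.
\end{itemize}
Every edge of $\Gamma_\beta$ meets a cut, so a polygon has at most $2N(\beta)^2+2$ sides. Let $\hW_\alpha$ be the word complex of the alphabet of all cubes of positive dimension, points, bridges and polygons.

\begin{prp}\label{p:Tietze}
The inclusion $W_\alpha\subseteq\hW_\alpha$ is a homotopy equivalence.
\end{prp}
\begin{proof}
Go through the classes $\beta$ with $|\beta|\geq 2$ in order of length, and add the new letters of class $\beta$ two at a time. First add $x=\lt\beta$ together with $y=\lt{\gamma_0,\delta_0}$. Then, for each other cut, add its bridge $x$ together with its polygon $y$. In every step $x$ labels exactly one facet of $P_y$, and all other proper faces of $P_y$ are labelled by words in earlier letters. Only finitely many steps change the word complex of $\alpha$.

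Consider one step, and let $V\subseteq W$ be the word complexes before and after it. A word outside $V$ is uniquely of the form $\bu x\bz$ or $\bu y\bz$, where $\bu$ contains neither $x$ nor $y$. Pair $\bu y\bz$ with $\bu x\bz$. Rank the pairs first by the total number of occurrences of $x$ and $y$, and then by the dimension of the upper word.

Passing to a face does not increase the number of occurrences. If it preserves this number, the resulting word is $\bu'y\bz'$ or $\bu'x\bz'$, where $\bu'$ and $\bz'$ label faces of $P_\bu$ and $P_\bz$. For the faces considered in ($*$) one of these two is proper, so the rank drops. Thus we have a pairing without critical words, and \ref{l:Morse} applies.
\end{proof}

\section{Critical words}

We now show that the low-dimensional part of $\hW_\alpha$ is carried by short words. Define the \emph{weight} of a letter to be $1$ for a point, $2$ for a bridge, $3$ for a polygon and $n$ for an $n$-cube. The weight $\wt(\bx)$ of a word is the sum of the weights of its letters. All words in $\Gamma_\beta$ have weight at most $3$, so passing to a face never increases the weight. Hence the words of weight at most $k$ form a subcomplex
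\[
\hW_\alpha^{k}\subseteq\hW_\alpha.
\]

Polygons and cubes of dimension at least $2$ will be called \emph{heavy}. Every letter is a point, a bridge or heavy. Let $\hv(\bx)$ be the sum of the dimensions of the polytopes of the heavy letters of $\bx$.

\begin{df}
A \emph{block} is either a single heavy letter, or a point followed by a bridge or a heavy letter. The \emph{head} of a word is its longest initial segment, possibly empty, that is a concatenation of blocks.
\end{df}

No block is an initial segment of another one, so the blocks of the head are found by reading the word from the left. What remains after the head $\bu$ does not begin with a block. Therefore every word has exactly one of the forms
\begin{equation}\label{e:Forms}
\bu,\qquad \bu\lt\gamma,\qquad \bu\lt{\gamma,\delta}\bz,\qquad \bu\lt\gamma\lt\delta\bz.
\end{equation}
Conversely, if $\bu$ is a concatenation of blocks, then it is the head of each of these words. Declare the words of the first two forms critical, and pair $\bu\lt{\gamma,\delta}\bz$ with $\bu\lt\gamma\lt\delta\bz$.

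\begin{prp}\label{p:Pairing}
This is a pairing of $(\hW_\alpha,\emptyset)$, and paired words have equal weights. Every critical word $\by$ satisfies $\wt(\by)\leq3\dim\by+1$.
\end{prp}
\begin{proof}
Paired words have the same weight, the same value of $\hv$ and the same head. Let $\by$ be a critical or an upper word, with head $\bu$. Give its part the rank
\[
(\wt(\by),\ \hv(\by),\ \wt(\bu),\ \dim\by),
\]
ordered lexicographically. Let $G$ be a face as in ($*$); it is a product of faces of the polytopes of the letters.

If some heavy letter is replaced by a proper face, then $\hv$ drops and the weight does not increase. If some bridge $\lt{\gamma,\delta}$ is replaced by $\lt{\gamma\delta}$, the weight drops. In the remaining case $\by|G$ is obtained from $\by$ by splitting a non-empty set of bridges into pairs of points. This preserves $\wt$ and $\hv$, and there are two possibilities.

Suppose that a bridge in $\bu$ is split, and take the first one. It is the second letter of a block, and this block turns into three points. The head of $\by|G$ consists of the preceding blocks, so its weight is smaller than $\wt(\bu)$.

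Otherwise $\by$ has a bridge outside its head, so $\by=\bu\lt{\gamma,\delta}\bz$. Since $G$ is not the chosen facet, some bridge in $\bz$ is split. Then $\by|G$ belongs to a pair with upper word $\bu\lt{\gamma,\delta}\bz'$, where $\dim\bz'<\dim\bz$. This proves ($*$).

Finally, a block containing a bridge has weight $3$ and dimension $1$. A block containing a polygon has weight at most $4$ and dimension $2$. A block containing an $n$-cube, $n\geq2$, has weight at most $n+1$ and dimension $n-1$. In all cases the weight is at most three times the dimension, and the last claim follows.
\end{proof}

\begin{prp}\label{p:Bounded}
For every $d\geq0$, the pair $(\hW_\alpha,\hW_\alpha^{3d+1})$ is $d$-connected.
\end{prp}
\begin{proof}
The pairing of \ref{p:Pairing} restricts to a pairing of this pair. Its critical words have weight greater than $3d+1$, hence dimension greater than $d$. Apply \ref{l:Morse}.
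\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:CW}}]
By \ref{t:Z}, \ref{p:Tietze}, \ref{p:Pairing} and \ref{l:Morse}, it suffices to count the critical words of dimension $d$. Write $N=N(\alpha)$ and $s=s(\alpha)$. The class of any letter in a word of class $\alpha$ is a factor of $\alpha$. So at most $N$ points and at most $2N^2+\#K\leq2s^2$ other letters occur, and they form at most $2s^2(N+1)\leq2s^3$ blocks.

Blocks have positive dimension. Hence a sequence of blocks of total dimension $d$ has at most $d$ terms, and no such sequence is an initial segment of another. There are therefore at most $(2s^3)^d$ of them. The optional final point contributes a factor of at most $N+1\leq s$.
\end{proof}

\section{Algorithms}\label{s:Alg}

To construct $\hW_\alpha^k$ we have to find the factors of $\alpha$. Listing all edge paths, as in the basic algorithm for path categories (cf.\ \cite{J}), takes exponential time. Instead we record each class by the ways in which it can end. The $\square$-set $K$ is given by the tables of its face maps.

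\begin{prp}\label{p:Factors}
Given $K$ and an edge path of class $\alpha$, one can list the factors of $\alpha$, with representatives, and all the equations $\gamma\delta=\beta$ between them, in time polynomial in $s(\alpha)$. Given $K$ and $n$, one can list the classes of length at most $n$, with representatives, in time polynomial in $\#K+n+N_n$.
\end{prp}
\begin{proof}
For a class $\beta$, let $L(\beta)$ be the set of pairs $(\gamma,e)$ of a class and an edge with $\gamma e=\beta$. Call $(\gamma,e)$ and $(\gamma',e')$ \emph{adjacent} if $\gamma=\delta f$ and $\gamma'=\delta f'$ for some class $\delta$, where $fe$ and $f'e'$ are the two boundary paths of a square, in either order. An edge path determines such a pair by splitting off its last edge. An exchange along a square either preserves this pair or replaces it by an adjacent one. Hence, for $|\beta|>0$, the set $L(\beta)$ is a connected component of the adjacency graph.

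We maintain a table of distinct classes, closed under prefixes. With each class $\beta$ we store a representative and the full list $L(\beta)$, whose entries refer to the table. Initially the table contains the identities. For $\gamma$ in the table and an edge $e$ composable with it, the following procedure $\Mult(\gamma,e)$ returns the entry of $\gamma e$.

If $(\gamma,e)$ occurs in a stored list $L(\beta)$, return $\beta$. Otherwise $\gamma e$ is not in the table, and we explore the component of $(\gamma,e)$ in the adjacency graph. The neighbours of a pair $(\gamma_1,e_1)$ are the pairs $(\Mult(\delta,f'),e')$, where $(\delta,f)\in L(\gamma_1)$ and $fe_1$, $f'e'$ are the boundary paths of a square. When the component is complete, store it as $L(\gamma e)$ in a new entry and return that entry.

The recursive calls concern proper prefixes of $\gamma e$. So the procedure terminates, creates only prefixes of $\gamma e$, and never creates a class twice. Let $T$ be the final size of the table. Every list has at most $T\cdot\#K$ elements. Each creation of an entry therefore makes a number of calls polynomial in $T$ and $\#K$, and each call is either a look-up or the creation of another entry.

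It follows that, for any list of edge paths, we can tabulate all prefixes of their classes in time polynomial in $\#K$, the total length of the paths and the number of these prefixes. The mirror image of the procedure does the same for suffixes. We first find the suffixes of $\alpha$ and then all their prefixes; these are the factors of $\alpha$.

To multiply factors $\gamma$ and $\delta$, start at $\gamma$ and follow the representative of $\delta$, using look-ups only. Prefixes of factors are factors, so this succeeds exactly when $\gamma\delta$ is defined and is a factor. For the last statement, call $\Mult(\gamma,e)$ for all composable pairs with $|\gamma|<n$, in order of length.
\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Alg}}]
Let $s=s(\alpha)\geq2$ and $k=\min(3d+4,2s)$. Every word of class $\alpha$ has weight at most $2|\alpha|\leq2s$, so $\hW_\alpha^k=\hW_\alpha^{3d+4}$. By \ref{t:Z}, \ref{p:Tietze} and \ref{p:Bounded}, this complex admits a $(d+1)$-connected map to $\vP_\alpha$.

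The simplices of its barycentric subdivision correspond to words $\bx$ together with chains of faces $F_0\subsetneq\dots\subsetneq F_m=P_\bx$. The vertices of such a simplex lie in cells of different dimensions, so they are distinct. Hence the second barycentric subdivision is a simplicial complex. This is our output, and it remains to bound the cost of writing it down.

By \ref{p:Factors}, we can construct in time $s^{O(1)}$ the graphs $\Gamma_\beta$ for all factors $\beta$ of length at least $2$, the shortest paths in them, and thus all letters whose class is a factor of $\alpha$. There are at most $2s^2$ such letters. A word of weight at most $k$ has at most $k$ letters, so these words can be listed in time $s^{O(k)}$.

The polytope of a letter $x$ is simple, has dimension at most $\wt(x)$, and has at most $s^{\wt(x)}$ vertices. Indeed, an $n$-cube gives $n!\leq s^n$ vertices, and a polygon has at most $2s^2\leq s^3$. So, for each listed word $\bx$, the polytope $P_\bx$ is simple, of dimension at most $k$, with at most $s^k$ vertices. Its second barycentric subdivision has at most $s^k\,k!\,(k+1)!$ maximal simplices. Since $k\leq2s$, the total number of simplices is $s^{O(k)}$, and their identifications are read off from the labels of the faces.

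For the second statement, list the classes by \ref{p:Factors} and apply the first statement to each of them.
\end{proof}

\begin{proof}[\textbf{Proof of \ref{c:Inv}}]
We may assume $d\geq2$. The complex of \ref{t:Alg} has polynomial size, and it has the same invariants as $\vP_\alpha$ in the stated range. A presentation of $\pi_1$ is read off from its $2$-skeleton. Homology, cohomology and cup products are computed by means of Smith normal forms, in polynomial time \cite{KB}. For fixed $d$, the group $\pi_d$ of a simply connected finite simplicial complex is computable in polynomial time \cite[Theorem 1.1]{CKMVW}.
\end{proof}

\section{Homology}

In this Section we construct a directed analogue of the Serre spectral sequence of a path fibration. Let $C_\beta$ be the cellular chain complex of $W_\beta$; for an identity $\beta$ it is generated by the empty word. By \cite[Theorem 1.10]{Z1}, applied to the standard cube, the boundary of the cell of $c\in K[n]$ is
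\begin{equation}\label{e:Boundary}
\partial c=\sum_{\emptyset\neq A\subsetneq\{1,\dots,n\}}(-1)^{|A|}\sgn(A)\,c'_Ac''_A.
\end{equation}
Here $c'_A$ is the face of $c$ on which the coordinates outside $A$ equal $0$, and $c''_A$ is the face on which those in $A$ equal $1$. The sign $\sgn(A)$ is that of the shuffle which moves $A$ to the front. On longer words $\partial$ is given by the Leibniz rule.

\begin{df}
The \emph{interval} of a class $\alpha$ is the $\square$-set $K_\alpha$ whose $p$-cubes are the triples $(\beta,c,\gamma)$ with $c\in K[p]$ and $\beta[c]\gamma=\alpha$. Its face maps are
\[
d^0_i(\beta,c,\gamma)=(\beta,d^0_ic,e'\gamma),\qquad d^1_i(\beta,c,\gamma)=(\beta e,d^1_ic,\gamma),
\]
where $e$ and $e'$ are the edges of $c$ in direction $i$ at its initial and at its final vertex, respectively.
\end{df}

If all path spaces are connected or empty, then $K_\alpha$ is the $\square$-subset of $K$ lying between the endpoints of $\alpha$.

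\begin{prp}\label{p:SS}
With coefficients in $\Z$ or in a field, there is a first quadrant spectral sequence that converges to the homology of a point and has
\[
E^1_{p,q}=\bigoplus_{(\beta,c,\gamma)\in K_\alpha[p]}H_q(\vP_\beta),\qquad E^2_{0,q}=H_q(\vP_\alpha),\qquad E^2_{p,0}=H_p(|K_\alpha|).
\]
\end{prp}
\begin{proof}
Let $Q$ be the direct sum of the complexes $C_\beta$ over all pairs $(\beta,\gamma)$ with $\beta\gamma=\alpha$, and write its basis elements as $\bx\otimes\gamma$. Let $U\subseteq Q$ be the kernel of the augmentation. For a cube $c$ of positive dimension and $[\bx][c]\gamma=\alpha$, put
\[
u(\bx,c,\gamma)=\begin{cases}\bx c\otimes\gamma-\bx\otimes c\gamma&\text{if $c$ is an edge,}\\ \bx c\otimes\gamma&\text{otherwise.}\end{cases}
\]
By induction on the length of words, these elements and $\emptyset\otimes\alpha$ form a basis of $Q$. So the elements $u(\bx,c,\gamma)$ form a basis of $U$. From (\ref{e:Boundary}) we get
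\begin{multline*}
\partial u(\bx,c,\gamma)=u(\partial\bx,c,\gamma)\\
+(-1)^{\dim\bx}\sum_A(-1)^{|A|}\sgn(A)\bigl(u(\bx c'_A,c''_A,\gamma)+u(\bx,c'_A,c''_A\gamma)\bigr),
\end{multline*}
where the last term is present only if $c''_A$ is an edge. For a square $c$, this uses the fact that its boundary paths have the same class and opposite signs.

The mapping cone of $U\subseteq Q$ has the homology of a point. Filter it by placing $Q$ in filtration $0$ and $u(\bx,c,\gamma)$ in filtration $\dim c$. The formula above gives the stated $E^1$-term.

The differential $E^1_{1,q}\to E^1_{0,q}$ takes $z\in H_q(W_\beta)$, placed at $(\beta,e,\gamma)$, to $\pm(ze\otimes\gamma-z\otimes e\gamma)$. Concatenation with edge paths of the same class induces the same map in homology. So $z\otimes\gamma\mapsto z\gamma$ is a well-defined map from the cokernel to $H_q(W_\alpha)$, and $z\mapsto z\otimes\mathrm{id}$ is its inverse.

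In the row $q=0$, for $p\geq2$, only the sets $A=\{i\}$ and their complements contribute to the differential $E^1_{p,0}\to E^1_{p-1,0}$. Their signs are $(-1)^i$ and $(-1)^{i+1}$. Up to an overall sign the differential is thus $\sum_i(-1)^i(d^1_i-d^0_i)$, the cellular boundary of $|K_\alpha|$.
\end{proof}

One consequence is a directed Hurewicz theorem. In degree $1$ it corresponds to the description of the first homology of a Squier complex that goes back to Pride \cite{Pri}.

\begin{cor}
Let $d\geq1$, and assume that $H_q(\vP_\beta;\Z)=0$ for $0<q<d$ and all prefixes $\beta$ of $\alpha$. Then $H_d(\vP_\alpha;\Z)\cong H_{d+1}(|K_\alpha|;\Z)$.
\end{cor}
\begin{proof}
The rows $0<q<d$ vanish, so the transgression $E^2_{d+1,0}\to E^2_{0,d}$ must be an isomorphism.
\end{proof}

\begin{proof}[\textbf{Proof of \ref{t:Betti}}]
Write $b_d(\alpha)=\dim H_d(\vP_\alpha;\F)$. For $d\geq1$, the group $E^2_{0,d}$ of \ref{p:SS} is killed by differentials from subquotients of $E^1_{p,d-p+1}$, $2\leq p\leq d+1$. Hence
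\[
b_d(\alpha)\leq\sum_{p=2}^{d+1}\ \sum_{(\beta,c,\gamma)\in K_\alpha[p]}b_{d-p+1}(\beta).
\]
The numbers $r_d$ satisfy the same recursion with equality, and $b_0=r_0=1$. So $b_d\leq r_d$.

If classes are determined by their endpoints, a tuple counted by $r_d(\alpha)$ is determined by $(c_1,\dots,c_j)$. These sequences have at most $d$ terms and none is an initial segment of another, so $r_d(\alpha)\leq(\#K)^d$. The exponent is optimal by Example \ref{x:Torus} below.
\end{proof}

For homology over a finite field, the degree need not be fixed. The argument uses an interpretation by $\Tor$ groups, of the kind found for diagonal arrangements by Peeva, Reiner and Welker \cite{PRW}.

\begin{prp}
Fix a finite field $\F$, and let $B$ be the sum of all Betti numbers over $\F$ of the spaces $\vP_\alpha$ with $|\alpha|\leq n$. The Betti numbers of the spaces of directed paths of length $m$ from $v$ to $w$, for all vertices $v,w$ and all $m\leq n$, can be computed in time polynomial in $\#K+n+B$.
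\end{prp}
\begin{proof}
Let $E$ be the vector space spanned by all cubes, graded by dimension. Put $b\cdot b'=\sum\sgn(A)c$, summed over the pairs $(c,A)$ with $c'_A=b$ and $c''_A=b'$, where $A$ may now be empty or full. This product is associative, since both triple products are sums over ordered partitions into three sets, with shuffle signs. The vertices are orthogonal idempotents with sum $1$, and they span $E_0$.

The reduced bar complex of $E$ over $E_0$ has the cube chains as a basis. Multiply each chain $c_1\cdots c_l$ by $(-1)^{m_1+\dots+m_{l-1}}$, where $m_i=\dim c_1+\dots+\dim c_i$. By (\ref{e:Boundary}), the bar differential then becomes the cellular coboundary, up to an overall sign. Hence the cohomology in degree $m-l$ of the space of paths of length $m$ from $v$ to $w$ is the part of $v\Tor^E_l(E_0,E_0)w$ of internal degree $m$.

These groups also count the generators of the minimal graded projective resolution of $E_0$. In internal degrees at most $n$, that resolution has at most $n+1$ non-zero terms, each of dimension at most $B\cdot\#K$. They are computed one after another by Gaussian elimination: take the kernel $M$ of the last map, and lift a homogeneous basis of $M/ME_{>0}$, compatibly with the idempotents.
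\end{proof}

\section{Examples}\label{s:Examples}

The first two examples show that both $d$ and $N(\alpha)$ have to enter our bounds.

\begin{exa}\label{x:Torus}
Take $m$ copies of the boundary of the $3$-cube, and identify the final vertex of each with the initial vertex of the next. Then $\#K=25m+1$, all path spaces are connected or empty, and $s(\alpha)=O(m^2)$. For the longest class, $W_\alpha$ is a product of $m$ boundaries of hexagons, so its $d$-th Betti number is $\binom md$. Thus the exponent in \ref{t:Betti} is optimal, and those in \ref{t:CW} and \ref{t:Alg} are optimal up to a constant factor.
\end{exa}

\begin{exa}
Take vertices $v_i,w_i$ and edges $p_i:v_i\to w_i$ for $0\leq i\leq m$. For $1\leq i\leq m$ add two edges $v_{i-1}\to v_i$ and two edges $w_{i-1}\to w_i$. For each $e:v_{i-1}\to v_i$ and $f:w_{i-1}\to w_i$ add a square with boundary paths $ep_i$ and $p_{i-1}f$. Then $\#K=11m+3$.

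All edge paths from $v_0$ to $w_m$ have the same class $\alpha$, and a cube chain contains at most one square. So $W_\alpha$ is a connected graph with $(m+1)2^m$ vertices and $m2^{m+1}$ edges. Every CW-model of the connected space $\vP(K)_{v_0}^{w_m}$ therefore has more than $(m-1)2^m$ one-dimensional cells.
\end{exa}

Our last example has directed loops and disconnected path spaces. For a finite group $G$, the braid group $B_n$ acts on $G^n$ by the Hurwitz moves $(g,h)\mapsto(h,h^{-1}gh)$ on consecutive entries. The stabilizers are the fundamental groups of Hurwitz spaces, and their index can be exponential in $n$. Polynomial bounds for their Betti numbers are known \cite{BM}. Theorem \ref{t:Alg} gives the following.

\begin{cor}
Fix a finite group $G$ and $d\geq1$. Given a tuple in $G^n$ with stabilizer $H\subseteq B_n$, one can construct, in time polynomial in $n$, a finite connected simplicial complex with $\pi_1\cong H$ and $\pi_i=0$ for $2\leq i\leq d$. In particular, $H$ has a presentation of polynomial length, and $H_d(H;\Z)$ is computable in polynomial time.
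\end{cor}
\begin{proof}
Let $K$ be the rack space of $G$ \cite{FRS}. This is the infinite $\square$-set with $K[m]=G^m$, in which $d^0_i$ deletes $g_i$, while $d^1_i$ deletes $g_i$ and replaces $g_j$ by $g_i^{-1}g_jg_i$ for $j<i$. Edge paths are tuples, and exchanges along squares are Hurwitz moves. So the given tuple has a class $\alpha$, which is its orbit.

Let $Z$ be the $\square$-set with one cube in each dimension. Its complex $Y$ of cube chains of length $n$ is a classifying space of $B_n$ \cite{PZ}, and the $2$-skeleton of $Y$ is the complex of the Artin presentation. Over each cell of $Y$ lie $|G|^n$ cube chains of $K$. Such a chain is determined by its edge path at any one vertex of its polytope, since Hurwitz moves are bijections. Hence $W_\alpha\to Y$ is the covering associated with the orbit, and $W_\alpha$ is a classifying space of $H$.

Replacing $K$ by its $(d+2)$-skeleton, a fixed finite $\square$-set, does not change the cells of $W_\alpha$ of dimension at most $d+1$. Order the elements of $G$. The lexicographically smallest tuple in an orbit is non-decreasing, because a Hurwitz move at a descent makes a tuple smaller. So $N(\alpha)\leq(n+1)^{|G|}$, and \ref{t:Alg} applies.
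\end{proof}

\section{Compact pospaces}\label{s:Pospaces}

Throughout this Section, $X$ is a compact metric pospace. If $x\not\leq y$, there is a continuous non-decreasing $f:X\to[0,1]$ with $f(x)>f(y)$ \cite{N}. Countably many such functions suffice for all pairs, and a weighted sum of them is a strictly increasing continuous function $h:X\to[0,1]$.

A \emph{natural path} is a non-decreasing map $\tau:[a,b]\to X$, $a\leq b$, with $h(\tau(t))=t$. We extend it to $[0,1]$ by constants, and give the set $\cN$ of natural paths the uniform metric. By compactness, comparable points whose heights are close are themselves close. So $\cN$ is equicontinuous, and it is compact by the Arzel\`a--Ascoli theorem. Concatenation is continuous, and so are the restrictions $\tau_{\leq t}$ and $\tau_{\geq t}$ as functions of $(\tau,t)$.

Every directed path $\omega$ from $v$ to $w$ is uniquely of the form $\tau\circ h\circ\omega$ with $\tau$ a natural path from $v$ to $w$. By equicontinuity, $\tau$ depends continuously on $\omega$. Thus $\vP(X)_v^w$ is the product of the space $\cN_v^w$ of such natural paths and a convex set of parametrizations.

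Let $q:\cN\to\Pi=\Pi(X)$ be the quotient map that collapses each connected component of each $\cN_v^w$ to a point. This is the monotone-light factorization of the endpoint map $\cN\to X\times X$, so $\Pi$ is compact and metrizable \cite[Chapter VIII]{W}. Concatenation induces a composition on $\Pi$. It is continuous, because surjections of compact Hausdorff spaces are quotient maps. Put $\cN_\beta=q^{-1}(\beta)$. This is a continuum, homotopy equivalent to the component $\vP_\beta$.

\begin{lem}\label{l:Cone}
Let $\beta:x\to y$ be a non-identity morphism. Let $Y_\beta$ be the space of pairs $(\gamma,\tau)\in\Pi\times\cN$ such that $\gamma\, q(\tau)=\beta$ and neither $\gamma$ nor $q(\tau)$ is an identity. Then the proper map
\[
\cN_\beta\times(h(x),h(y))\ni(\tau,t)\mapsto(q(\tau_{\leq t}),\tau_{\geq t})\in Y_\beta
\]
induces an isomorphism on $H^*_c$.
\end{lem}
\begin{proof}
Let $\bar Y$ be the compact space defined like $Y_\beta$, but with identities allowed. It is contractible: send $(\gamma,\tau)$ to $(\gamma\, q(\tau_{\leq t}),\tau_{\geq t})$, where $t$ moves linearly through the domain of $\tau$.

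Our map extends to a map to $\bar Y$ from the cone on $\cN_\beta$, with base at $t=h(x)$ and apex at $t=h(y)$. The complement $\bar Y\setminus Y_\beta$ consists of the pairs $(\mathrm{id}_x,\tau)$ with $\tau\in\cN_\beta$ and of one further point. The union of the base and the apex is mapped homeomorphically onto it. Both the cone and $\bar Y$ are contractible, so the five lemma finishes the proof.
\end{proof}

Fix $k\geq0$ and a non-identity morphism $\alpha:v\to w$, and let $J=\{0,\dots,k\}$. For $S\subseteq J$, let $E_S$ be the space of factorizations $(\beta_0,\dots,\beta_k)\in\Fact_k(\alpha)$ together with a path in $\cN_{\beta_i}$ for each $i\in S$. These spaces are locally compact, and the forgetful maps between them are proper. We have
\begin{equation}\label{e:Ends}
E_\emptyset=\Fact_k(\alpha),\qquad E_J\cong\cN_\alpha\times\{h(v)<t_1<\dots<t_k<h(w)\}\cong\cN_\alpha\times\R^k.
\end{equation}

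\begin{prp}\label{p:Absorb}
If $\emptyset\neq S\subseteq S'\subseteq J$, then $E_{S'}\to E_S$ induces an isomorphism on $H^*_c$.
\end{prp}
\begin{proof}
First let $S'=S\cup\{j\}$, where $j\notin S$ is adjacent to some $i\in S$. Map both spaces to a product of copies of $\Pi$ and $\cN$, by replacing the data at $i$ and $j$ with the composite of the two morphisms and keeping all other data. On each non-empty fibre, $E_{S'}\to E_S$ is the map of \ref{l:Cone} or its mirror image. The stalks of a direct image with proper supports are the compactly supported cohomology groups of the fibres \cite[Section 2.6]{KS}, so the claim holds in this case.

Any non-empty subset of $J$ can be enlarged to $J$ by such steps. So both $E_J\to E_S$ and $E_J\to E_{S'}$ induce isomorphisms, and the general case follows.
\end{proof}

\begin{rem}
As above, the morphism $\alpha$ in \ref{t:Pospace} is understood not to be an identity. For an identity, $\vP_\alpha$ is a point and there are no factorizations.
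\end{rem}

\begin{proof}[\textbf{Proof of \ref{t:Pospace}}]
Define a complex of sheaves $\cI$ on $\Pi$ by the distinguished triangle $\cI\to\Z\to Rq_*\Z$. By proper base change, the $m$-th cohomology of its stalk at $\beta$ is the reduced \v Cech group $\tilde H^{m-1}(\cN_\beta;\Z)$. This vanishes for $m\leq1$, because $\cN_\beta$ is non-empty and connected. It is torsion-free for $m=2$, as first integral cohomology always is. So each stalk is quasi-isomorphic to a complex of torsion-free groups in degrees at least $2$.

Pull the triangle back along the $i$-th projection $\Fact_k(\alpha)\to\Pi$, and denote the result by
\begin{equation}\label{e:Triangle}
\cI_i\to\Z\to\cQ_i.
\end{equation}
For $S\subseteq J$, let $\cI_S$ and $\cQ_S$ be the derived tensor products of the $\cI_i$ and of the $\cQ_i$ over $i\in S$. By base change and the K\"unneth formula \cite[Section 2.6]{KS}, $H^*_c(\cQ_S)=H^*_c(E_S;\Z)$, compatibly with the forgetful maps.

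We claim that $H^*_c(\cQ_S\otimes\cI_T)=0$ for disjoint non-empty sets $S,T$. Take $j\in T$, and tensor the triangle (\ref{e:Triangle}) for $j$ with $\cQ_S\otimes\cI_{T\setminus\{j\}}$. If $T=\{j\}$, the claim follows from \ref{p:Absorb}. Otherwise the other two terms have zero cohomology, by induction on $|T|$.

Now tensor the triangle for $j$ with $\cI_T$, where $T\neq\emptyset$ and $j\notin T$. The claim gives $H^*_c(\cI_{T\cup\{j\}})\cong H^*_c(\cI_T)$, and therefore
\[
H^*_c(\cI_0)\cong H^*_c(\cI_J).
\]
The stalks of $\cI_J$ have cohomology only in degrees at least $2k+2$. Hence $H^m_c(\cI_0)=0$ for $m\leq2k+1$, and $H^m_c(E_\emptyset)\to H^m_c(E_{\{0\}})$ is an isomorphism for $m\leq2k$. For $d\leq k$, \ref{p:Absorb} and (\ref{e:Ends}) now give
\[
H^{d+k}_c(\Fact_k(\alpha);\Z)\cong H^{d+k}_c(\cN_\alpha\times\R^k;\Z)\cong\check H^d(\cN_\alpha;\Z)\cong\check H^d(\vP_\alpha;\Z).\qedhere
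\]
\end{proof}

\end{document}
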